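\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\tr{\mathrm{tr}}
\newcommand{\lsm}{\lambda_{\rm SM}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Exact Vacuum Stability Bound on the\\[1mm]
Higgs Mass in Type II Seesaw}

\vspace{1cm}
{\bf Abstract}
\end{center}

The scalar triplet of type II seesaw can lower the vacuum stability bound
on the Higgs boson mass through its cubic coupling to the Higgs doublet.
The same coupling can create a deeper vacuum at finite field values, which
conditions on the quartic couplings do not detect. We obtain in closed form
the necessary and sufficient condition for the electroweak vacuum to be the
global minimum of the tree level potential. It holds for a cubic coupling
of any size, includes all charge breaking directions, and gives a sharp
lower bound on the Higgs mass. For a heavy triplet it requires
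$\lsm(M_\Delta)>(\lambda_5-\lambda_4)^2/\lambda_1$ whenever
$\lambda_5>\lambda_4$, however large the threshold correction is. By
bounding the one-loop renormalization group flow analytically, we show that
this bound is attained in models that remain perturbative and bounded from
below up to the Planck scale, and that some of these models violate it for
a 125 GeV Higgs boson.

\newpage

The Higgs boson found at the LHC has a mass $M_H\simeq125$ GeV \cite{LHC}.
If the Standard Model (SM) holds up to the Planck scale,
$M_{Pl}=1.2\times10^{19}$ GeV, this is a few GeV too light for absolute
vacuum stability. With $M_H=125.15$ GeV and $M_t=173.34$ GeV, the SM quartic
coupling $\lsm$ equals $0.252$ at $M_t$, is below $0.1$ at $10^6$ GeV, and
changes sign near $10^{10}$ GeV \cite{Buttazzo}. (Our $\lsm$ is twice the
coupling of that reference.)

Neutrino masses call for new physics in any case. In type II seesaw
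\cite{seesawII} they come from an SU(2)$_L$ triplet scalar $\Delta$ of mass
$M_\Delta$. Gogoladze, Okada and Shafi \cite{GOS} showed that $\Delta$ can
bring the stability bound down to the LEP2 limit of 114.4 GeV. One of their
two mechanisms uses the cubic doublet--triplet coupling
$\Lambda_6=\lambda_6M_\Delta$, which makes the doublet quartic coupling
$\lambda$ exceed $\lsm$ by $\lambda_6^2$ at the seesaw scale. Their
criterion for stability was that the running doublet quartic coupling does
not turn negative.

This criterion has since been strengthened. Conditions for the whole
potential to be bounded from below were given in Ref.~\cite{Arhrib} and made
necessary and sufficient in Ref.~\cite{BFV} (see also \cite{MP}). Such
conditions are the basis of the renormalization group studies
\cite{BFV,RGstudies}. As noted in Ref.~\cite{BFV}, they do not exclude a
deeper minimum at finite field values. Two papers that address this question
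are closest to ours. Xu \cite{Xu} found when the electroweak vacuum is the
global minimum, assuming that $\Lambda_6$ is perturbatively small and
$M_\Delta^2>0$, and discarding one class of minima by a numerically tested
conjecture. Ferreira and Gon\c{c}alves \cite{FG} allowed any $\Lambda_6$ and
derived exact differences in depth between stationary points. These involve
the field values at the competing stationary point, and the unstable region
was located by a numerical scan. To our knowledge, no explicit criterion has
been given for general $\Lambda_6$, which is what the threshold mechanism
of Ref.~\cite{GOS} requires.

In this letter we give that criterion. Stability reduces to sign conditions
on explicit polynomials at three values of a single variable, and it yields
a sharp lower bound on $M_H$. For a heavy triplet the bound on
$\lsm(M_\Delta)$ can exceed the one in current use by the full threshold
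shift $\lambda_6^2$. We then show, for every seesaw scale from $10^6$ to
$10^{12}$ GeV, that there are models valid up to $M_{Pl}$ in which the new
bound is exactly the lower limit on the Higgs mass.

We use the notation of Refs.~\cite{GOS,Schmidt}. The scalar fields are
$\phi=(\phi^+,\phi^0)^T$ and
\begin{equation}
\Delta=\begin{pmatrix}\Delta^+/\sqrt2&\Delta^{++}\\
\Delta^0&-\Delta^+/\sqrt2\end{pmatrix},
\end{equation}
with hypercharges $1/2$ and $1$, and their potential is
\begin{align}
V={}&-m_\phi^2\,\phi^\dagger\phi+\frac\lambda2(\phi^\dagger\phi)^2
+M_\Delta^2\,\tr\Delta^\dagger\Delta
+\frac{\lambda_1}2(\tr\Delta^\dagger\Delta)^2\nonumber\\
&+\frac{\lambda_2}2\left[(\tr\Delta^\dagger\Delta)^2
-\tr(\Delta^\dagger\Delta\Delta^\dagger\Delta)\right]
+\lambda_4\,\phi^\dagger\phi\;\tr\Delta^\dagger\Delta\nonumber\\
&+\lambda_5\,\phi^\dagger[\Delta^\dagger,\Delta]\phi
+\left[\frac{\Lambda_6}{\sqrt2}\,\phi^Ti\sigma_2\Delta^\dagger\phi
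+{\rm h.c.}\right].\label{V}
\end{align}
The mass terms may have either sign. We choose the phase of $\Delta$ so that
$\Lambda_6>0$, and write $\lambda_\pm=\lambda_4\pm\lambda_5$ and
$[x]_+=\max(x,0)$.

The electroweak vacuum has $\phi^0=v/\sqrt2$, $\Delta^0=w/\sqrt2$ and energy
$V_0$. We take $v,w>0$, since any other phase of $w$ raises the cubic term.
The stationarity conditions are
\begin{equation}
m_\phi^2=\frac{\lambda v^2+\lambda_-w^2}2-\Lambda_6w,\qquad
m_0^2\equiv\frac{\Lambda_6v^2}{2w}
=M_\Delta^2+\frac{\lambda_-v^2+\lambda_1w^2}2 .\label{tad}
\end{equation}
We use them to eliminate $m_\phi^2$ and $M_\Delta^2$, so that the
independent parameters are $v$, $w$, $\Lambda_6$ and the five quartic
couplings. The CP-even mass matrix is \cite{Arhrib}
\begin{equation}
{\cal M}^2=\begin{pmatrix}\lambda v^2&-bv\\-bv&m_T^2\end{pmatrix},\qquad
b=\Lambda_6-\lambda_-w,\qquad m_T^2=m_0^2+\lambda_1w^2,\label{even}
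\end{equation}
and the other physical scalars have
\begin{gather}
m_A^2=m_0^2\Big(1+\frac{4w^2}{v^2}\Big),\qquad
m_+^2=\Big(m_0^2+\frac{\lambda_5v^2}2\Big)\Big(1+\frac{2w^2}{v^2}\Big),
\nonumber\\
m_{++}^2=m_0^2+\lambda_5v^2+\frac{\lambda_2w^2}2 .\label{masses}
\end{gather}
We call the vacuum {\em stable} if
\begin{itemize}
\item[(a)] $V>V_0$ except at its gauge copies,
\item[(b)] all physical scalars have positive mass squared, and
\item[(c)] the quartic part of $V$ is positive for all nonzero fields.
\end{itemize}
Given (a), conditions (b) and (c) only remove borderline cases.

To state the result, we define four polynomials in $u\in[0,1]$,
\begin{align}
P&=\lambda_1+2\lambda_2u(1-u),& K&=\lambda_4+\lambda_5(1-2u),\nonumber\\
C&=u\,m_T^2+(1-u)\,m_{++}^2,& N&=w\,[\lambda_1+\lambda_2(1-u)],
\end{align}
and the combinations
\begin{gather}
D=PC-uN^2,\qquad E=K^2C+2ubKN+ub^2P,\nonumber\\
Z=uv^2(bP+KN)^2-4D\,(KC+ubN).
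\end{gather}
The smallest value of $P$ is $P_{\min}=\lambda_1+\min(0,\lambda_2/2)$, and
we also set
\begin{equation}
\lambda_0=\frac1{v^4}\left(4M_\Delta^2w^2+\lambda_1w^4
+\frac{4[-M_\Delta^2]_+^2}{P_{\min}}\right).\label{l0}
\end{equation}
None of these quantities depends on $\lambda$. Our main result is that
{\em the electroweak vacuum of the potential (\ref{V}) is stable if and only
if}
\begin{equation}
P_{\min}>0,\qquad D(u)>0\quad\mbox{\em for}\quad0\le u\le1,\label{pre}
\end{equation}
{\em and}
\begin{equation}
\lambda>\lambda_c\equiv\max\left\{\lambda_0,\
\max_{0\le u\le1,\ Z(u)\ge0}\frac{E(u)}{D(u)}\right\}.\label{main}
\end{equation}
The inner maximum is omitted if $Z<0$ throughout.

For $b\ne0$ the lighter eigenvalue $M_H^2$ of Eq.~(\ref{even}) increases
strictly with $\lambda$. Eq.~(\ref{main}) is then equivalent to the tree
level mass bound
\begin{equation}
M_H^2>\frac12\left[\lambda_cv^2+m_T^2
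-\sqrt{(\lambda_cv^2-m_T^2)^2+4b^2v^2}\right].\label{MH}
\end{equation}
The sign of the root is reversed if the observed boson is the heavier state.
For $b=0$ there is no mixing, and the bound on the doublet state is
$M_H^2>\lambda_cv^2$.

Testing a given model requires no maximization. The polynomial
$Q=\lambda D-E=\sum_{k=0}^3Q_ku^k$ is at most cubic, so its only possible
local minimum is
\begin{equation}
u_*=\frac{\sqrt{Q_2^2-3Q_1Q_3}-Q_2}{3Q_3},\label{ustar}
\end{equation}
or $-Q_1/(2Q_2)$ if $Q_3=0$. We discard $u_*$ unless it is a real number in
$(0,1)$. {\em Given Eq.~(\ref{pre}), the bound (\ref{main}) holds if and only
if}
\begin{equation}
\lambda>\lambda_0,\quad\mbox{\em and at each of }u=0,\,1,\,u_*
\mbox{\em\ either }Q>0\mbox{\em\ or }Z<0.\label{test}
\end{equation}
Since $D$ is also at most cubic, Eq.~(\ref{pre}) is likewise decided at the
two endpoints and at the local minimum of $D$.

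The derivation has four steps. The first reduces the ten real fields to
three. On configurations with $\phi=(0,h)^T/\sqrt2$, $\Delta^0=a/\sqrt2$,
$\Delta^+=0$ and $\Delta^{++}=-c/\sqrt2$, where $h\ge0$ and $a,c$ are real,
the potential is
\begin{align}
U(h,a,c)={}&-\frac{m_\phi^2}2h^2+\frac\lambda8h^4
+\frac{M_\Delta^2}2(a^2+c^2)+\frac{\lambda_1}8(a^2+c^2)^2\nonumber\\
&+\frac{\lambda_2}4a^2c^2+\frac{h^2}4(\lambda_-a^2+\lambda_+c^2)
-\frac{\Lambda_6}2h^2a.\label{U}
\end{align}
Now take an arbitrary configuration. Under a gauge transformation
$\phi\to\Omega\phi$ with $\Omega\in{\rm U}(2)$, the symmetric matrix
$\Delta\,i\sigma_2$ goes to $\Omega(\Delta\,i\sigma_2)\Omega^T$. By Takagi's
factorization we can make it diagonal with non-negative entries. The triplet
then has the above form with $a,c\ge0$. The only terms that depend on the
orientation of $\phi$ are
\begin{equation}
\frac{\lambda_5}2(c^2-a^2)\left(|\phi^0|^2-|\phi^+|^2\right)
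-\Lambda_6\,{\rm Re}\left[a(\phi^0)^2+c(\phi^+)^2\right].\label{orient}
\end{equation}
Writing $|\phi^0|^2=\kappa h^2/2$ and $|\phi^+|^2=(1-\kappa)h^2/2$, we obtain
\begin{equation}
V\ \ge\ \kappa\,U(h,a,c)+(1-\kappa)\,U(h,c,a).\label{reduce}
\end{equation}
For the quartic parts this is an equality, equivalent to the orbit space of
Ref.~\cite{BFV}, so (c) may be checked on $U$.

Suppose that $U>V_0$ except at $(v,w,0)$. The two values of $U$ in
Eq.~(\ref{reduce}) cannot both equal $V_0$, so $V\le V_0$ forces $\kappa=0$
or $1$. These cases are gauge equivalent. For $\kappa=1$ we need
$(h,a,c)=(v,w,0)$ and, by Eq.~(\ref{orient}), real $\phi^0$, which is a gauge
copy of the vacuum. Conversely, $(v,w,0)$ is the only gauge copy of the
vacuum among the configurations of Eq.~(\ref{U}). Hence (a) holds if and only
if $U>V_0$ away from $(v,w,0)$. In particular, the configurations discarded
by conjecture in Ref.~\cite{Xu} never lie below the minimum of $U$.

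The second step is to expand about the electroweak vacuum. With $X=h^2-v^2$
and $R=a^2+c^2-w^2$, Eq.~(\ref{tad}) gives the identity
\begin{align}
8(U-V_0)={}&\lambda X^2+2\lambda_-XR+\lambda_1R^2
+4m_0^2\left[(a-w)^2+c^2\right]\nonumber\\
&-4\Lambda_6X(a-w)+2\lambda_2a^2c^2+4\lambda_5c^2(v^2+X).
\end{align}
Introduce polar coordinates centered on the vacuum,
\begin{equation}
a=w+rz,\qquad c=r\sqrt{1-z^2},\qquad u=z^2,
\end{equation}
with $r$ real and $0\le z\le1$. As $U$ is even in $c$, nothing is left out.
Then $R=r^2+2wzr$, and
\begin{equation}
8(U-V_0)=\lambda X^2+2X(Kr^2-2bzr)+r^2\left(Pr^2+4Nzr+4C\right).\label{polar}
\end{equation}
For $X\neq0$ put $p=r^2/X$ and $q=2r/X$. This gives
\begin{gather}
8(U-V_0)=X^2\,(\lambda+\Gamma),\nonumber\\
\Gamma(z,p,q)=2Kp-2bzq+Pp^2+2Nzpq+Cq^2 .\label{Gamma}
\end{gather}
At fixed $z$ the problem has become quadratic. The inverse map is $r=2p/q$,
$X=4p/q^2$, so the restriction $h^2\ge0$ defines the closed region
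\begin{equation}
{\cal R}:\qquad 0\le z\le1,\qquad 4p+v^2q^2\ge0 .
\end{equation}
Testing a cubic term by a quadratic inequality along rays is an old device
for charge and color breaking minima in supersymmetry \cite{FJR}, and
potentials were parametrized around a prescribed global minimum in the
singlet model of Ref.~\cite{EKR}. We have adapted both ideas.

The third step shows that stability is equivalent to Eq.~(\ref{pre})
together with $\lambda+\Gamma>0$ on ${\cal R}$. Assume stability. The
quartic part of $8U$ is $\lambda h^4+2Kh^2\rho^2+P\rho^4$, where now
$a^2=u\rho^2$ and $c^2=(1-u)\rho^2$. Thus (c) gives $P>0$, and (b) gives
$C>0$. Condition (a) at $X=0$ then shows that the last bracket in
Eq.~(\ref{polar}) has no real zero, so $D>0$. There are three kinds of
points in ${\cal R}$. For $pq\neq0$, $\lambda+\Gamma>0$ follows from (a).
For $q=0$ we have $p\ge0$, and $\lambda+2Kp+Pp^2>0$ follows from (c). For
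$p=0$,
\begin{equation}
\lambda+\Gamma=\lambda-2b(zq)+m_T^2(zq)^2+(1-z^2)\,m_{++}^2q^2,\label{p0}
\end{equation}
which is positive by (b).

Conversely, assume Eq.~(\ref{pre}) and $\lambda+\Gamma>0$ on ${\cal R}$.
Eq.~(\ref{Gamma}) for $X\ne0$ and Eq.~(\ref{polar}) for $X=0$ give (a). The
points with $q=0$, together with $P>0$, give (c). From $D>0$ we get $C>0$,
so $m_T^2$ and $m_{++}^2$ are positive, and Eq.~(\ref{p0}) at $z=1$ makes
${\cal M}^2$ positive definite. Finally $m_A^2>0$ because $m_0^2>0$, and
$m_+^2>0$ because $0<U(v,0,w)-V_0=w^2(m_0^2+\lambda_5v^2/2)$. This gives
(b).

The fourth step is to minimize $\Gamma$ on ${\cal R}$. By Eq.~(\ref{pre}) its
quadratic part is positive definite, uniformly in $z$, so the minimum is
attained. The boundary $4p+v^2q^2=0$ corresponds to $h=0$, $X=-v^2$. There
the smallest value of $U$ is $-[-M_\Delta^2]_+^2/(2P_{\min})$.
Eq.~(\ref{polar}) at $r=0$ gives
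$8V_0=4M_\Delta^2w^2+\lambda_1w^4-\lambda v^4$. The minimum of $\Gamma$ on
the boundary is therefore $-\lambda_0$. Away from the boundary, a minimum
must lie at the unique stationary point in $(p,q)$,
\begin{equation}
p=-\frac{KC+ubN}{D},\qquad q=\frac{z\,(bP+KN)}{D},\label{stat}
\end{equation}
where $\Gamma=-E/D$ and $4p+v^2q^2=Z/D^2$. This point belongs to ${\cal R}$
exactly when $Z\ge0$. Hence $\min_{\cal R}\Gamma=-\lambda_c$, which proves
Eq.~(\ref{main}).

Eq.~(\ref{main}) clearly implies Eq.~(\ref{test}). For the converse, let
$\lambda>\lambda_0$. If $Z(u)=0$, the point (\ref{stat}) is on the boundary,
so $E/D\le\lambda_0<\lambda$ and $Q(u)>0$. Consequently $Z$ has a fixed
nonzero sign on each connected component of the set
$\{u\in[0,1]:Q\le0\}$. Each component contains a local minimum of $Q$ on
$[0,1]$, and therefore one of the points $0$, $1$, $u_*$. By
Eq.~(\ref{test}) that sign is negative, and Eq.~(\ref{main}) follows.

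The two endpoint tests are simple. At $u=1$ one finds $D=\lambda_1m_0^2$,
$E=\lambda_-^2m_0^2+\lambda_1\Lambda_6^2$ and
$Z=-4\lambda_1m_0^4(\lambda_-+\lambda_1w^2/v^2)$. Together with $u=0$ this
gives
\begin{align}
\lambda&>\frac{\Lambda_6^2}{m_0^2}+\frac{\lambda_-^2}{\lambda_1}
&&\mbox{if }\ \lambda_-v^2+\lambda_1w^2\le0,\label{neutral}\\
\lambda&>\frac{\lambda_+^2}{\lambda_1}&&\mbox{if }\ \lambda_+\le0.
\end{align}
The second is a known boundedness condition. The condition
$\lambda>\lambda_0$ compares the vacuum with configurations that have no
doublet field, which were considered in Refs.~\cite{Arhrib,FG}. The new
ingredients are Eq.~(\ref{neutral}), the tests at interior $u$, which control
charge breaking vacua with $h$, $a$ and $c$ all nonzero, and the proof that
the list is complete.

We now specialize to a heavy triplet. Let $\epsilon=v/M_\Delta\to0$ with
$\lambda_6=\Lambda_6/M_\Delta$ and the quartic couplings fixed, and with
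$P_{\min}>0$. Then $w\simeq\lambda_6v^2/(2M_\Delta)$, and up to
$O(\epsilon^2)$ we have $b/M_\Delta=\lambda_6$, $N/M_\Delta=0$ and
$C/M_\Delta^2=1$. In particular $D>0$. In terms of $\hat q=M_\Delta q$, and
to the same accuracy, ${\cal R}$ becomes $p\ge0$ and
\begin{equation}
\Gamma=2Kp+Pp^2-2\lambda_6z\hat q+\hat q^2 .
\end{equation}
The minimizing point stays in a bounded set, so the minimum is also correct
up to $O(\epsilon^2)$. The variables separate, and
$\lambda_c=\max_u\{[-K]_+^2/P+\lambda_6^2u\}$. With the matching condition
$\lsm=\lambda-\lambda_6^2$ used in Ref.~\cite{GOS}, stability becomes
\begin{equation}
\lsm(M_\Delta)>F\equiv\max_{0\le u\le1}\left\{
\frac{[\lambda_5(2u-1)-\lambda_4]_+^2}{\lambda_1+2\lambda_2u(1-u)}
-\lambda_6^2\,(1-u)\right\}.\label{heavy}
\end{equation}
Boundedness from below is the same inequality with $\lambda_6^2(1-u)$
replaced by $\lambda_6^2$. It thus credits the full threshold shift to every
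direction in field space, whereas only a fraction $1-u$ of it is available.
In the neutral direction $u=1$ none is available:
\begin{equation}
F\ \ge\ \frac{[\lambda_5-\lambda_4]_+^2}{\lambda_1}
\qquad\mbox{for every }\lambda_6 .\label{simple}
\end{equation}

For $\lambda_2,\lambda_5\ge0$, Eq.~(\ref{simple}) is an equality. Positivity
of $\lsm$ and boundedness from below then require only
$\lsm>[F-\lambda_6^2]_+$, so the true bound is higher by
$\min(F,\lambda_6^2)$. For other signs a charge breaking vacuum can set the
bound. For example, take $\lambda_5=0$, $\lambda_2,\lambda_4<0$ and
$\lambda_6^2<2|\lambda_2|\lambda_4^2/\lambda_1^2$. The function in
Eq.~(\ref{heavy}) is decreasing at $u=1$ and is smaller at $u=0$ than at
$u=1$, so its maximum is interior.

The dependence on the sign of $\lambda_4-\lambda_5$ has a counterpart in
threshold stabilization by a singlet \cite{singlet}. The same sign is known
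to fix that of the induced $(\phi^\dagger\phi)^3$ operator, see e.g.
Ref.~\cite{Chiang}.

We turn to the evolution up to $M_{Pl}$, for which we impose three
requirements:
\begin{itemize}
\item[(I)] $\lsm(\mu)>0$ for $\mu\le M_\Delta$;
\item[(II)] for $M_\Delta\le\mu\le M_{Pl}$ the running quartic couplings obey
(c) and are smaller than $\sqrt{4\pi}$ in magnitude;
\item[(III)] the vacuum of the potential (\ref{V}), with couplings taken at
$\mu=M_\Delta$, is stable.
\end{itemize}
The first two are the usual ones, and the third is Eq.~(\ref{heavy}). One
might suspect that (II), imposed over so many decades, already implies (III)
or pushes $M_H$ above it. To settle this, take any
$10^6\ {\rm GeV}\le M_\Delta\le10^{12}$ GeV and set, at $\mu=M_\Delta$,
\begin{gather}
\lambda=0.3,\qquad\lambda_1=0.2,\qquad\lambda_2=\lambda_5=0,\qquad
-0.15\le\lambda_4\le0,\nonumber\\
\lambda_6^2=0.3-\lsm(M_\Delta)>0.\label{family}
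\end{gather}
We claim that {\em with one-loop running all of these models satisfy (II).}
The proof uses differential inequalities and no numerical integration.

Let a dot denote $d/dt$, with $t=\ln(\mu/M_\Delta)/(16\pi^2)$, so that
$t<0.191$ at $M_{Pl}$. Keeping only the top Yukawa coupling, the
renormalization group equations (RGEs) are \cite{Schmidt,GOS}
\begin{align}
\dot y_t&=\tfrac12\,y_t\left(9y_t^2-16g_3^2-A_t\right),\nonumber\\
\dot\lambda&=12\lambda^2-A_0\lambda+\tfrac1{36}A_0^2+0.18\,g_1^4
+12y_t^2(\lambda-y_t^2)+6\lambda_4^2+4\lambda_5^2,\nonumber\\
\dot\lambda_1&=14\lambda_1^2-A_1\lambda_1+S_1+4\lambda_2\lambda_s
+4\lambda_4^2+4\lambda_5^2,\nonumber\\
\dot\lambda_2&=(12\lambda_1+3\lambda_2-A_1)\lambda_2-S_2-8\lambda_5^2,
\nonumber\\
\dot\lambda_4&=(8\lambda_1+2\lambda_2+6\lambda+4\lambda_4+6y_t^2-A_4)
\lambda_4+S_4+8\lambda_5^2,\nonumber\\
\dot\lambda_5&=(6\lambda_1-4\lambda_s+2\lambda+8\lambda_4+6y_t^2-A_4)
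\lambda_5-S_5 .\label{RGE}
\end{align}
Here $\lambda_s=\lambda_1+\lambda_2/2$ and
\begin{align}
A_t&=1.7g_1^2+4.5g_2^2,& S_1&=4.32g_1^4+14.4g_1^2g_2^2+18g_2^4,\nonumber\\
A_0&=1.8g_1^2+9g_2^2,& S_2&=28.8g_1^2g_2^2-12g_2^4,\nonumber\\
A_1&=7.2g_1^2+24g_2^2,& S_4&=1.08g_1^4+6g_2^4,\nonumber\\
A_4&=4.5g_1^2+16.5g_2^2,& S_5&=3.6g_1^2g_2^2 .
\end{align}
The quantities $(g_1^{-2},g_2^{-2},g_3^{-2})$ are linear in $t$, with slopes
$(-8.2,19/3,14)$ below $M_\Delta$ and $(-9.4,5,14)$ above it. At
$\mu=173.34$ GeV we take them to be $(4.674,2.383,0.735)$, with
$y_t^{-2}\ge1.139$ \cite{Buttazzo}. The last inequality covers all
$M_t\le173.34$ GeV.

We first bound the gauge terms. The combination $g_1^{-2}+1.88\,g_2^{-2}$
increases up to $M_\Delta$, is constant afterwards, and stays below $9.7$.
The Cauchy--Schwarz inequality gives
$\alpha g_1^2+\beta g_2^2\ge(\sqrt\alpha+\sqrt{1.88\beta})^2/9.7$ for
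$\alpha,\beta\ge0$, as well as $S_4\ge A_4^2/64.125$ and $4S_4\ge A_1^2/36$.
Thus
\begin{equation}
A_t>1.8,\quad A_0>3,\quad A_1>9,\quad A_4>6,\quad S_4>0.56.\label{low}
\end{equation}
At a given $\mu\ge10^6$ GeV both $g_1$ and $g_2$ are largest for
$M_\Delta=10^6$ GeV. In that case every monomial in them is convex in $t$, so
a polynomial with positive coefficients is largest at an endpoint. The pair
$(g_1^2,g_2^2)$ is below $(0.237,0.367)$ at $10^6$ GeV and below
$(0.412,0.272)$ at $M_{Pl}$. For $M_\Delta\le\mu\le M_{Pl}$ it follows that
\begin{gather}
A_0<3.8,\qquad A_1<10.6,\qquad 0.18\,g_1^4<0.04,\nonumber\\
S_1-A_1^2/56<2.07,\qquad S_4<0.87,\qquad S_5<0.41.\label{up}
\end{gather}
Also $S_2>0$, since $g_1^2>0.236$ and $g_2^2<0.367$.

For the top coupling, let $x=g_3^{-2}$ and $f=y_t^{-2}-8x/7-0.299$. We have
$f\ge0$ at $173.34$ GeV, and wherever $f=0$,
\begin{equation}
\dot f>\Big(\frac{8x}7+0.299\Big)\Big(\frac{16}x+1.8\Big)-25
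>2.057x+\frac{4.784}x-6.18>0 .
\end{equation}
So $f$ remains non-negative. Since $x>1.5+14t$ for $t\ge0$, we obtain
\begin{equation}
y_t^2<\frac1{2+16t}\le\frac12,\qquad g_3^2>\frac87\,y_t^2.\label{top}
\end{equation}

Next come lower bounds on the self-couplings. The derivatives of $\lambda_2$
and $\lambda_5$ are negative wherever these couplings vanish, so
$\lambda_2,\lambda_5\le0$ for $t\geq0$. As long as $\lambda_s>0$,
\begin{align}
\dot\lambda_s&=14\lambda_s^2-A_1\lambda_s+4S_4-4\lambda_s\lambda_2
+2\lambda_2^2+4\lambda_4^2\nonumber\\
&\ge A_1^2\Big(\frac1{36}-\frac1{56}\Big)>0.8 .
\end{align}
Completing a square gives
$\dot\lambda\ge3\lambda^2+12y_t^2(\lambda-y_t^2)$. Wherever
$\lambda=0.15+0.3y_t^2$, Eqs.~(\ref{low}) and (\ref{top}) then imply
\begin{equation}
\frac{d}{dt}\left(\lambda-0.3y_t^2\right)
\ge0.0675+2.61y_t^2-5.35y_t^4>0 .
\end{equation}
Hence $\lambda\ge0.15+0.3y_t^2$, which holds initially, is preserved. At
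$\lambda=0.23$ we would therefore have $y_t^2\le4/15$ and
$\dot\lambda>0.04$. Altogether,
\begin{equation}
\lambda\ge0.23,\qquad\lambda_1\ge\lambda_s\ge0.2+0.8t.\label{lower}
\end{equation}

For the remaining bounds we use four comparison functions $L_i(t)$,
$i=0,1,4,5$. They start at $(0.3,0.2,0,0)$, and their derivatives interpolate
linearly between the values $\dot L_i$ in Table~1. With $W=\max(0.15,L_4)$,
define
\begin{align}
R_0&=15(L_0-0.1)^2+0.14+6W^2+4L_5^2,\nonumber\\
R_1&=14\left[\max(L_1-0.32,\,0.18)\right]^2+2.07+4W^2+4L_5^2,\nonumber\\
R_4&=(8L_1+6L_0+4L_4-3)L_4+0.87+8L_5^2,\nonumber\\
R_5&=[6L_1+2L_0+8L_4-3.8]_+L_5+0.41 .\label{R}
\end{align}
Each $R_i$ is convex in $t$, being a sum of products of non-negative,
non-decreasing convex functions. Table~1 shows that $\dot L_i>R_i$ at the
nodes. As $\dot L_i$ is linear between them, this holds on all of
$[0,0.191]$.

\begin{table}[t]
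\centering
\begin{tabular}{c|cccc}
\hline
$t$&$0$&$0.1$&$0.15$&$0.191$\\ \hline
$L_0$&0.3&0.46&0.643&1.053\\
$L_1$&0.2&0.47&0.63&0.85\\
$L_4$&0&0.115&0.21&0.37\\
$L_5$&0&0.044&0.072&0.11\\ \hline
$\dot L_0,\ R_0$&0.9,\ 0.88&2.3,\ 2.23&5,\ 4.85&15,\ 14.64\\
$\dot L_1,\ R_1$&2.7,\ 2.62&2.7,\ 2.63&3.7,\ 3.62&7,\ 6.60\\
$\dot L_4,\ R_4$&0.9,\ 0.87&1.4,\ 1.35&2.4,\ 2.33&5.4,\ 5.26\\
$\dot L_5,\ R_5$&0.42,\ 0.41&0.46,\ 0.45&0.66,\ 0.63&1.15,\ 1.12\\ \hline
$k$&0.4&2.19&4.27&8.31\\ \hline
\end{tabular}
\caption{The comparison functions. The slopes $\dot L_i$ are definitions. The
other entries follow from the trapezoid rule and from Eqs.~(\ref{R}) and
(\ref{ell}), and are rounded upward.}
\end{table}

To bound $\lambda_4$ from below, set
\begin{equation}
k(t)=8L_1+6L_0+\frac6{2+16t}-6,\qquad
\ell(t)=-0.15+0.56\,t-0.15\int_0^tk\,dt'.\label{ell}
\end{equation}
The function $k$ is convex, with $k(0)=0.4$ and $\dot k(0)=3$, so it is
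positive and increasing. The trapezoid rule overestimates its integral and
gives $\int_0^{0.191}k\,dt<0.55$. Thus $\ell$ is concave and is at least
$-0.15$ at both ends, and $-0.15\le\ell<0$ throughout. We now show that
\begin{equation}
\lambda\le L_0,\qquad\lambda_1\le L_1,\qquad\ell\le\lambda_4\le L_4,\qquad
-\lambda_5\le L_5 .\label{tube}
\end{equation}
These hold at $t=0$. Suppose that they all hold at some $t$ and that one is
saturated. If it is the inequality involving $L_i$, then Eqs.~(\ref{RGE})
and (\ref{low})--(\ref{lower}) bound the derivative of the corresponding
coupling by $R_i<\dot L_i$. For $\lambda$ this uses
$12y_t^2(\lambda-y_t^2)\le3\lambda^2$ and
$A_0^2/36-A_0\lambda\le1/4-3\lambda$, valid for $\lambda\ge0.3$. For
$\lambda_1$ it uses $\lambda_2\lambda_s\le0$ and $0.32<A_1/28<0.38$, after
completing the square. For $\lambda_4$ and $\lambda_5$ it uses
$6y_t^2-A_4<-3$. If instead $\lambda_4=\ell$, then
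$\dot\lambda_4>0.56-0.15k=\dot\ell$. The flow therefore points strictly
inward at every boundary, and Eq.~(\ref{tube}) holds up to $M_{Pl}$.

By Eqs.~(\ref{lower}) and (\ref{tube}), no quartic coupling exceeds $1.3$ in
magnitude. Moreover, for every $u$,
\begin{equation}
K+\sqrt{\lambda P}\ \ge\ \sqrt{0.23\,(0.2+0.8t)}-0.15-L_5(t).
\end{equation}
The right side is concave. It exceeds $0.06$ at $t=0$ and $0.02$ at
$t=0.191$, so it is positive in between. This is condition (c), and (II) is
proved.

We can now read off the Higgs mass bound. The value $\lsm(M_\Delta)$
increases with $M_H$. Its positivity implies (I), because the SM beta
function is negative at $\lsm=0$ below $10^{12}$ GeV for top masses near the
measured one \cite{Buttazzo}. In the family (\ref{family}) we have
$F=5\lambda_4^2$, so (I)--(III) hold if and only if
\begin{equation}
\lsm(M_\Delta)>5\lambda_4^2 .\label{sharp}
\end{equation}
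The new bound is thus attained, and it does not follow from (I) and (II).

For $\lambda_4=-0.15$, Eq.~(\ref{sharp}) demands $\lsm(M_\Delta)>0.1125$.
With the measured Higgs mass this fails at every seesaw scale from $10^6$ GeV
up to the zero of $\lsm$, although (I) and (II) are satisfied. The failure
can be checked directly. For $\lsm(M_\Delta)=0.05$, that is $\lambda_6=0.5$,
put $h^2=12M_\Delta^2$, $a=3M_\Delta$ and $c=0$ in Eq.~(\ref{U}). Up to
$O(\epsilon^2)$,
\begin{equation}
8U/M_\Delta^4=43.2+36+16.2-32.4-72=-9,\label{example}
\end{equation}
far below $V_0=O(v^4)$.

For $\lambda_4=0$, Eq.~(\ref{sharp}) is the SM stability bound with cutoff
$M_\Delta$, which by (I) no choice of couplings can improve. This is the
limiting value found numerically in Ref.~\cite{GOS}, where it meets the LEP2
limit at $M_\Delta=1.14\times10^7$ GeV for $M_t=170.9$ GeV. Our family
reaches it with stability in all field directions, and continues to lower
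Higgs masses as $M_\Delta$ is reduced to $10^6$ GeV. The inputs used for the
$\lambda_6$ mechanism in Ref.~\cite{GOS} do not reach it. They are
$\lambda_1=\sqrt{4\pi}$, $\lambda_2=-1$ and $\lambda_4=\lambda_5=0$, which
perturbativity allows only at $M_{Pl}$. By Eq.~(\ref{RGE}), $\lambda_4$ can
cross zero only upward and $\lambda_5$ only downward. Hence
$\lambda_4<0<\lambda_5$ at $M_\Delta$, and Eq.~(\ref{simple}) gives $F>0$.

The accuracy and scope of these results are as follows.
Eqs.~(\ref{pre})--(\ref{test}) are exact for the tree level potential at any
triplet mass, including masses within reach of the LHC. As a statement about
the quantum theory, (III) is a leading order condition, like the matching
relation for $\lsm$, and we have not computed its loop corrections. When
$\lambda_6$ is of order one, the competing vacuum lies at fields of a few
times $M_\Delta$, as in Eq.~(\ref{example}), and no large logarithms arise.
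When $\lambda_6$ is small, as the $\rho$ parameter requires for a TeV
triplet, Eq.~(\ref{heavy}) differs from boundedness from below by at most
$\lambda_6^2$. Our proof of (II) is at one loop and does not cover
$M_\Delta<10^6$ GeV. It omits the triplet Yukawa coupling
$Y_\Delta\sim m_\nu/w$, which is below $0.01$ in the family (\ref{family})
for $m_\nu\simeq0.05$ eV and $\lsm(M_\Delta)\le0.12$. Finally, a vacuum that
violates our bound may still be long-lived, and we have not studied its
lifetime.

In conclusion, we have determined exactly when the electroweak vacuum of type
II seesaw is the global minimum of the tree level potential, with no
restriction on the size of the cubic coupling. The answer gives the Higgs
mass bound (\ref{MH}), which for a heavy triplet becomes Eq.~(\ref{heavy}).
It is stronger than the boundedness conditions, even when those are imposed
at all scales up to $M_{Pl}$, and it is attained by perturbative models. With
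the Higgs mass now measured, a heavy triplet can make the vacuum absolutely
stable, at leading order, only if
$\lambda_5-\lambda_4<\sqrt{\lambda_1\lsm(M_\Delta)}$, whatever the value of
its cubic coupling.

\end{document}
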